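\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sX}{\mathscr{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}

\title[The Chow ring of the hyperelliptic Picard stack]{The Chow ring of the hyperelliptic Picard stack via Mumford coordinates}
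\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sJ^d_{2,g}$ be the stack of degree $d$ line bundles on hyperelliptic curves of genus $g$. We give a short, elementary proof of H.~Larson's presentation of its rational Chow ring, for all $g \geq 2$ and all $d$, over any field. The relative Jacobian of the family $y^2 = F(x)$ has $g+1$ strata, each the proper image of an open subset of affine space. This leaves room for only $g+1$ independent classes, and the powers of an ample divisor supply them. We also recover the relations among the twisted kappa classes and the Chow ring of the rigidification.
\end{abstract}

\maketitle

\section{Introduction}

A line bundle on a hyperelliptic curve can be written down using three polynomials in one variable. The purpose of this paper is to show that this classical description determines the rational intersection theory of the universal Picard stack over the hyperelliptic locus, with almost no calculation.

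Fix $g \geq 2$. Let $\sH_{2,g}$ be the stack of hyperelliptic curves of genus $g$, that is, of smooth genus $g$ double covers of smooth genus $0$ curves. Let $\sJ^d_{2,g} \to \sH_{2,g}$ be the stack of such curves equipped with a line bundle of degree $d$. Its universal curve $f\colon \sC \to \sJ^d_{2,g}$ carries a universal line bundle $\sL$, and the \emph{twisted kappa classes} are
\[
\kappa_{i,j} := f_*\bigl(c_1(\omega_f)^{i+1} \cdot c_1(\sL)^j\bigr) \in A^{i+j}(\sJ^d_{2,g}), \qquad i \geq -1,\ j \geq 0.
\]
Building on work of Erman and Wood \cite{ErmanWood}, Larson showed that two of these classes generate the rational Chow ring, subject to a single relation.

\begin{thm}[{Larson \cite[Theorem 1.1]{Larson}}] \label{main}
For all integers $g \geq 2$ and $d$,
\[
A^*(\sJ^d_{2,g}) = \frac{\qq[\kappa_{0,1}, \kappa_{-1,2}]}{\langle (d\kappa_{0,1} - (g-1)\kappa_{-1,2})^{g+1} \rangle}.
\]
\end{thm}

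We give a new proof of this theorem. It also yields the Chow ring of the $\Gm$-rigidification $J^d_{2,g}$ (Section \ref{rigid}) and the expressions for the other twisted kappa classes.

\begin{cor}[{Larson \cite[Corollary 1.2]{Larson}}] \label{rels}
In $A^*(\sJ^d_{2,g})$ we have $\kappa_{i,j} = 0$ whenever $i \geq 1$, and for $j \geq 2$ we have
\begin{align*}
\kappa_{0,j} &= \frac{\kappa_{0,1}^{j}}{(2g-2)^{j-1}}, \\
\kappa_{-1,j} &= \frac{\kappa_{0,1}^{j-2}}{(2g-2)^{j-1}} \Bigl( (g-1)(j^2-j)\,\kappa_{-1,2} - d(j^2-2j)\,\kappa_{0,1} \Bigr).
\end{align*}
These and the relation in Theorem \ref{main} generate all relations among the twisted kappa classes of positive codimension.
\end{cor}

Larson's proof realizes $\sJ^d_{2,g}$ as an open substack of a vector bundle over a stack of bundles on $\pp^1$. It requires the Chow ring of that stack, formulas for the classes of splitting loci, and the excision of a discriminant using principal parts. The last step is carried out separately for odd and even $d$.

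Ghosh and Saha \cite{GhoshSaha} recently gave a second proof, over $\mathbb{C}$, as part of their study of rank $2$ bundles. They recast the theorem as saying that the Chow ring maps isomorphically onto the monodromy invariant cohomology of a fiber. As described in their introduction, on which we base this comparison, their framework draws on Tavakol's results on tautological rings \cite{Tavakol}, on the work of Canning and Larson on pointed hyperelliptic curves \cite{CanningLarson}, and on monodromy arguments.

The proof below needs no prior results on Chow rings or tautological rings of moduli spaces, and no cycle class map or monodromy. It treats all $d$ at once. The relation in codimension $g+1$ is never computed: it holds because the group in which it lies is zero.

\subsection{Overview of techniques}
Let $B$ be the space of monic polynomials $F$ of degree $2g+1$ with distinct roots, and let $J \to B$ be the relative Jacobian of $y^2 = F(x)$. In Section \ref{family} we observe that a finite cover of $\sH_{2,g}$ factors through $B$. Hence $A^*(\sJ^d_{2,g})$ is a subring of $A^*(J \times \BGm) = A^*(J)[t]$.

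The main step is in Section \ref{excise}. A divisor of degree $n \leq g$ that contains neither the point at infinity nor a fiber of $x$ has equations $U(x) = 0$, $y = V(x)$, where
\[
F = V^2 + UW.
\]
For a fixed curve, this identity is a system of equations on $U,V,W$. When the curve varies, it merely defines $F$, so the coefficients of $U,V,W$ are free parameters. Excision then gives at most one class on $J$ in each codimension $0, \ldots, g$, and none beyond. It follows that $A^*(J) = \qq[\theta]/\langle \theta^{g+1} \rangle$ for a divisor class $\theta$.

In Section \ref{taut} we check that $\kappa_{0,1} = (2g-2)t$ and $\kappa_{-1,2} = 2dt - 2\theta$. So the subring is the whole ring, which proves the theorem. We assume that the characteristic is not $2$ until Section \ref{two}, which gives the changes needed in that case.

\begin{rem}
The polynomials $U,V,W$ go back to Jacobi. Mumford used them to construct hyperelliptic Jacobians \cite[Chapter IIIa]{Mumford}, and for $n = g$ the affine space of all triples is the phase space of the integrable system named after him. Lemma \ref{coords} is his description in families. The triples are also normalized versions of the binary quadratic forms used in \cite{ErmanWood, Larson}.

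Chow groups of pointed hyperelliptic curves are bounded in \cite{CanningLarson} by a related method, which chooses the points first and the equation second. In genus $2$, Saha \cite{Saha} studies products of universal Jacobians by marking Weierstrass points and pushing forward along Abel--Jacobi maps. The contribution here is the observation that counting Mumford's strata over $B$ proves Theorem \ref{main} outright.
\end{rem}

\subsection{Conventions}
We work over an arbitrary field, and Chow groups have rational coefficients. Our stacks are smooth quotient stacks, with Chow rings as in \cite{EdidinGraham}. Besides the formal properties of pullback and pushforward, we use the following standard facts \cite{Fulton, EdidinGraham}.
\begin{enumerate}
\item[(A)] For $Y \subset X$ closed, the sequence $A_*(Y) \to A_*(X) \to A_*(X \smallsetminus Y) \to 0$ is exact. The Chow group of an open subset of affine space is spanned by its fundamental class.
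\item[(B)] Pushforward along a proper surjection of schemes is surjective.
\item[(C)] Pullback along a finite flat morphism of degree $m > 0$ is injective, since following it by pushforward gives multiplication by $m$.
\item[(D)] $A^*(X \times \BGm) = A^*(X)[t]$, where $t$ is the first Chern class of the universal line bundle on $\BGm$.
\end{enumerate}

\section{Construction of the family} \label{family}

Let $B \subset \af^{2g+1}$ be the open set of monic polynomials $F(x)$ of degree $2g+1$ with nonzero discriminant. Let $C \to B$ be the family of smooth projective curves with affine equation $y^2 = F(x)$. The complement of the affine part is a section $\infty$, along which $x$ has a double pole. The double cover $x\colon C \to \pp^1 \times B$ defines a morphism $B \to \sH_{2,g}$.

\begin{lem} \label{inj}
If $\sX \to \sH_{2,g}$ is smooth, then the pullback $A^*(\sX) \to A^*(\sX \times_{\sH_{2,g}} B)$ is injective.
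\end{lem}

\begin{proof}
Let $M = M_{0,2g+2}$ be the space of tuples $\lambda = (\lambda_1, \ldots, \lambda_{2g-1})$ of distinct points of $\af^1 \smallsetminus \{0,1\}$. It maps to $B$ by $\lambda \mapsto F_\lambda := x(x-1)\prod_i (x - \lambda_i)$.

The composition $M \to B \to \sH_{2,g}$ is finite \'etale of degree $2 \cdot (2g+2)!$. Indeed, to lift a family of hyperelliptic curves to $M$, one first orders its branch points. This determines the coordinate $x$ in which they are $\infty, 0, 1, \lambda_1, \ldots, \lambda_{2g-1}$. Locally on the base the family is then $y^2 = cF_\lambda(x)$ for a unit $c$, and an isomorphism over $\pp^1$ with $y^2 = F_\lambda(x)$ is a square root of $c$.

By (C), pullback from $\sX$ to $\sX \times_{\sH_{2,g}} M$ is injective. It factors through the map in the statement.
\end{proof}

Let $J = \Pic^0_{C/B}$, which is smooth and projective over $B$ with connected fibers of dimension $g$. Write $\pi\colon C \times_B J \to J$ for the projection, and let $\cP$ be the Poincar\'e bundle on $C \times_B J$, trivialized along $\infty$ (see \cite[Sections 8.2 and 9.4]{BLR}).

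For a $B$-scheme $S$, a line bundle $L$ of relative degree $d$ on $C_S$ is equivalent to two pieces of data. One is the line bundle $T = \infty^*(L(-d\infty))$ on $S$. The other is the degree $0$ line bundle $L(-d\infty) \otimes T^{-1}$ with its trivialization along $\infty$, which is an $S$-point of $J$. Therefore
\begin{equation} \label{product}
\sJ^d_{2,g} \times_{\sH_{2,g}} B \cong J \times \BGm, \qquad \text{with $\sL$ pulling back to } \cP(d\infty) \otimes T,
\end{equation}
where $T$ now denotes the universal line bundle on $\BGm$. By Lemma \ref{inj} and (D), pullback gives an inclusion of rings
\begin{equation} \label{incl}
A^*(\sJ^d_{2,g}) \hookrightarrow A^*(J)[t], \qquad t = c_1(T).
\end{equation}

\section{Excising the Abel--Jacobi images} \label{excise}

For $0 \leq n \leq g$, let $C^{(n)}$ be the relative Hilbert scheme of effective divisors of degree $n$ on the fibers of $C \to B$. It is projective over $B$. Let $Z_n \subset C^{(n)}$ be the locus of divisors $D$ that avoid $\infty$ and for which $x\colon D \to \af^1$ is a closed embedding. The second condition says that $1, x, \ldots, x^{n-1}$ is a basis of $H^0(\cO_D)$, so $Z_n$ is open.

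\begin{lem} \label{coords}
Let $0 \leq n \leq g$.
\begin{enumerate}
\item The scheme $Z_n$ is isomorphic to an open subset of $\af^{\dim B + n}$.
\item If a geometric point $D$ of $C^{(n)}$ is not in $Z_n$, then $D \sim D' + \infty$ for some effective divisor $D'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A point of $Z_n$ with values in a ring $R$ consists of a polynomial $F \in B(R)$ and an ideal $I \subset R[x,y]$ containing $y^2 - F$, such that $R[x,y]/I$ has basis $1, x, \ldots, x^{n-1}$. Expanding $x^n$ and $y$ in this basis shows that
\[
I = \langle U(x),\ y - V(x) \rangle
\]
for unique $U, V \in R[x]$ with $U$ monic of degree $n$ and $\deg V < n$. Conversely, every such pair gives a quotient with this basis. The ideal contains $y^2 - F$ exactly when
\begin{equation} \label{uvw}
F = V^2 + UW
\end{equation}
for some $W \in R[x]$. Since $U$ and $F$ are monic and $\deg V^2 < 2g+1$, the polynomial $W$ is unique and is monic of degree $2g+1-n$.

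The triples $(U,V,W)$ of this shape form an affine space of dimension
\[
n + n + (2g+1-n) = \dim B + n.
\]
We have identified $Z_n$ with the open subset on which $V^2 + UW$ lies in $B$.

(2) This is clear if $D$ contains $\infty$. Otherwise, the finite morphism $x\colon D \to \af^1$ is not a closed embedding, so by Nakayama's lemma some fiber $D \cap x^{-1}(a)$ has length at least $2$. The divisor $x^{-1}(a)$ has degree $2$, so it is contained in $D$. Now use $x^{-1}(a) \sim 2\infty$.
\end{proof}

\begin{prop} \label{chowJ}
The space $A^1(J)$ is one-dimensional, and for any nonzero $\theta \in A^1(J)$,
\[
A^*(J) = \qq[\theta]/\langle \theta^{g+1} \rangle.
\]
\end{prop}

\begin{proof}
Let $\Theta_n$ be the image of the proper morphism
\[
a_n\colon C^{(n)} \to J, \qquad D \mapsto \cO(D - n\infty).
\]
These closed sets form a chain
\[
\varnothing =: \Theta_{-1} \subset \Theta_0 \subset \cdots \subset \Theta_g = J,
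\]
where the last equality holds by Riemann--Roch. Put $S_n = \Theta_n \smallsetminus \Theta_{n-1}$.

By Lemma \ref{coords}(2), the open set $a_n^{-1}(S_n) = C^{(n)} \smallsetminus a_n^{-1}(\Theta_{n-1})$ is contained in $Z_n$. By Lemma \ref{coords}(1), it is therefore an open subset of $\af^{\dim B + n}$. It maps properly onto $S_n$. By (A) and (B), the group $A_*(S_n)$ is spanned by one class, of dimension $\dim B + n$. Since $\dim J = \dim B + g$, applying (A) along the chain gives
\[
\dim_\qq A^i(J) \leq 1 \quad \text{for } 0 \leq i \leq g, \qquad A^i(J) = 0 \quad \text{for } i > g.
\]

Let $H \in A^1(J)$ be a relatively ample class. The restriction of $H^g$ to a fiber of $J \to B$ has positive degree. Hence $1, H, \ldots, H^g$ are all nonzero, so they form a basis of $A^*(J)$. Any nonzero $\theta \in A^1(J)$ is a nonzero multiple of $H$.
\end{proof}

\section{Tautological classes} \label{taut}

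\subsection{Proof of Theorem \ref{main}}
On $C \times_B J$, set $\ell = c_1(\cP)$ and let $\sigma$ be the class of the section $\infty$. We have
\begin{equation} \label{rules}
c_1(\omega_\pi) = (2g-2)\sigma, \qquad \sigma^2 = 0, \qquad \sigma\ell = 0.
\end{equation}
The first equality holds because $dx/y$ has divisor $(2g-2)\infty$. The second holds because the normal bundle of $\infty$ is pulled back from $B$, and $\Pic(B) = 0$. The third holds because $\cP$ is trivial along $\infty$. Taking degrees on fibers, we also have $\pi_*\sigma = 1$ and $\pi_*\ell = 0$.

Define
\[
\theta := -\tfrac{1}{2}\pi_*(\ell^2) \in A^1(J).
\]
To see that $\theta \neq 0$, let $X$ be a fiber of $C \to B$ and pull back along $a_1\colon X \to J$. The bundle $\cP$ becomes $\cO(\Delta - \infty \times X - X \times \infty)$ on $X \times X$, where $\Delta$ is the diagonal. This divisor has self-intersection $(2-2g) - 2 - 2 + 2 = -2g$, so $\theta$ has degree $g$ on $X$.

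By Proposition \ref{chowJ}, the inclusion \eqref{incl} now reads
\begin{equation} \label{final}
A^*(\sJ^d_{2,g}) \hookrightarrow \qq[\theta, t]/\langle \theta^{g+1} \rangle.
\end{equation}
We identify classes with their images. Pushforward along the universal curve commutes with base change, and $c_1(\sL)$ pulls back to $\ell + d\sigma + t$ by \eqref{product}. Using \eqref{rules}, we find
\begin{align*}
\kappa_{0,1} &= \pi_*\bigl((2g-2)\sigma \cdot (\ell + d\sigma + t)\bigr) = (2g-2)t, \\
\kappa_{-1,2} &= \pi_*\bigl((\ell + d\sigma + t)^2\bigr) = 2dt - 2\theta.
\end{align*}
This is an invertible linear change of variables, so \eqref{final} is an isomorphism. Since
\[
d\kappa_{0,1} - (g-1)\kappa_{-1,2} = (2g-2)\theta,
\]
we obtain the presentation in Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{rels}}
We first show that $\pi_*(\ell^j) = 0$ for $j \geq 3$, by the usual weight argument (compare \cite{Beauville}). Multiplication by $2$ on $J$ pulls $\cP$ back to $\cP^{\otimes 2}$, so it scales $\pi_*(\ell^j)$ by $2^j$. In particular it scales $\theta$ by $4$, and hence it acts on $A^{j-1}(J) = \qq \cdot \theta^{j-1}$ by $4^{j-1}$. The two scalars differ for $j \geq 3$, which proves the claim.

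By \eqref{rules}, we have $c_1(\omega_\pi)^2 = 0$, so $\kappa_{i,j} = 0$ for $i \geq 1$. The same identities give
\[
\sigma(\ell + d\sigma + t)^j = \sigma t^j \qquad \text{and} \qquad (\ell + d\sigma + t)^j = (\ell + t)^j + jd\,\sigma t^{j-1}.
\]
Pushing forward, for $j \geq 2$ we get
\[
\kappa_{0,j} = (2g-2)t^j \qquad \text{and} \qquad \kappa_{-1,j} = jd\,t^{j-1} - j(j-1)\,\theta\, t^{j-2}.
\]
Substituting $t = \kappa_{0,1}/(2g-2)$ and $\theta = dt - \frac{1}{2}\kappa_{-1,2}$ gives the stated formulas. They eliminate every twisted kappa class of positive codimension other than $\kappa_{0,1}$ and $\kappa_{-1,2}$, and Theorem \ref{main} gives all relations between these two. \qed

\subsection{The rigidification} \label{rigid}
The following statement is also due to Larson \cite[Section 6.4]{Larson}.

\begin{cor}
Pullback identifies $A^*(J^d_{2,g})$ with the subring $\qq[u]/\langle u^{g+1} \rangle$ of $A^*(\sJ^d_{2,g})$ generated by $u = d\kappa_{0,1} - (g-1)\kappa_{-1,2}$.
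\end{cor}

\begin{proof}
The base change of $J^d_{2,g}$ to $B$ is $J$, so Lemma \ref{inj} embeds $A^*(J^d_{2,g})$ in $\qq[\theta]/\langle \theta^{g+1} \rangle$, compatibly with \eqref{final}. It remains to see that $u = (2g-2)\theta$ is in the image. A positive multiple of $u$ is the first Chern class of a line bundle on $\sJ^d_{2,g}$. The weight with which the scalar automorphisms act on this bundle is the coefficient of $t$ in its class, which is zero. Hence the bundle descends to $J^d_{2,g}$.
\end{proof}

\section{Characteristic two} \label{two}

In characteristic $2$ we use the equations
\begin{equation} \label{weier}
y^2 + h(x)y = F(x), \qquad \deg h \leq g, \quad F \text{ monic of degree } 2g+1.
\end{equation}
The expression $\delta = 2^{4g}\disc(F + h^2/4)$ is an integer polynomial in the coefficients of $h$ and $F$. Over any field, it is nonzero exactly when \eqref{weier} is smooth \cite[Section 1]{Lockhart}. We now let $B \subset \af^{3g+2}$ be the open set of pairs $(h,F)$ with $\delta \neq 0$.

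As before, the projective family $C \to B$ has a section $\infty$ along which $x$ has a double pole. In Lemma \ref{coords}, equation \eqref{uvw} becomes $F = V^2 + hV + UW$. Thus $Z_n$ is open in the affine space of quadruples $(h,U,V,W)$, which again has dimension $\dim B + n$. In the proof of \eqref{rules}, we replace $dx/y$ by $dx/(2y+h)$. The only other step that depends on the characteristic is Lemma \ref{inj}.

\begin{proof}[Proof of Lemma \ref{inj} in characteristic $2$]
We factor $B \to \sH_{2,g}$ as
\[
B \to \sR' \to \sR \to \sH_{2,g}
\]
and show that, after base change to $\sX$, each arrow induces an injection on Chow groups.

Let $\sR$ be the ramification divisor of the universal double cover. A double cover of $\pp^1$ by a smooth curve of positive genus is separable, so $\sR \to \sH_{2,g}$ is finite flat of degree $2g+2$, and (C) applies. An $S$-point of $\sR$ is a family of double covers $\alpha\colon X \to P$ over $S$, with a section $p$ of $X$ such that $2p = \alpha^{-1}(\alpha(p))$. Let $N$ be the line bundle $p^*\cO_X(p)$ on $\sR$. Let $\sR'$ be the complement of its zero section, which parametrizes generators $\tau$ of $N$.

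Given $\tau$, consider the pairs $(x,y)$ in which $x$ is a section of $\cO_P(\alpha(p))$ with leading coefficient $\tau^2$ along $p$, and $y$ is a section of $\cO_X((2g+1)p)$ with leading coefficient $\tau^{2g+1}$. The bundles $\cO_P$ and $\cO_X(2gp)$ have no $H^1$ on fibers. So these pairs form a torsor under the direct sum of their pushforwards to $S$, which is a vector bundle.

We claim that this torsor over $\sR'$ is $B$. The monomials $x^i$ and $x^iy$ have distinct pole orders along $p$. For $m \geq 2g$, exactly $m+1-g$ of them have pole order at most $m$, so by Riemann--Roch these form a basis of the pushforward of $\cO_X(mp)$. Expanding $y^2 - x^{2g+1}$ in this basis for $m = 4g+1$ gives a unique equation \eqref{weier}, and the bases for all $m$ identify $X$ with the projective curve it defines. Conversely, a smooth equation \eqref{weier} gives such data, with $p = \infty$ and $\tau$ the leading coefficient of $y/x^g$. This proves the claim. Hence $B \to \sR'$ is an affine bundle, and pullback along an affine bundle is an isomorphism \cite{Kresch}.

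Finally, by excision, the kernel of pullback to the complement of the zero section of $N$ is the image of multiplication by $c_1(N)$. So it suffices to show that $N$ is torsion. The polynomial $\delta$ is unchanged by the substitutions $x \mapsto x + a$ and $y \mapsto y + q(x)$ with $\deg q \leq g$. It is multiplied by $c^{e}$, where $e = 4g(2g+1)$, when $(\tau, x, y)$ is replaced by $(c\tau, c^2x, c^{2g+1}y)$. These are polynomial identities with integer coefficients, and over $\qq$ they follow from the formula for $\delta$. Thus $\delta^{-1}\tau^{e}$ descends to a trivialization of $N^{\otimes e}$ on $\sR$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beauville}
A.~Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. \textbf{273} (1986), 647--651.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{CanningLarson}
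S.~Canning and H.~Larson, \emph{The rational Chow rings of moduli spaces of hyperelliptic curves with marked points}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{25} (2024), 2201--2239.

\bibitem{EdidinGraham}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{ErmanWood}
D.~Erman and M.~M.~Wood, \emph{Gauss composition for $\pp^1$, and the universal Jacobian of the Hurwitz space of double covers}, J. Algebra \textbf{470} (2017), 320--352.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GhoshSaha}
S.~Ghosh and S.~Saha, \emph{Cycles on the universal moduli of rank 2 bundles over the hyperelliptic locus}, arXiv:2611.20620 (2026).

\bibitem{Kresch}
A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem{Larson}
H.~Larson, \emph{The Chow ring of the universal Picard stack over the hyperelliptic locus}, arXiv:2404.12607 (2024).

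\bibitem{Lockhart}
P.~Lockhart, \emph{On the discriminant of a hyperelliptic curve}, Trans. Amer. Math. Soc. \textbf{342} (1994), 729--752.

\bibitem{Mumford}
D.~Mumford, \emph{Tata lectures on theta II}, Progr. Math., vol.~43, Birkh\"auser, 1984.

\bibitem{Saha}
S.~Saha, \emph{Cycles in the universal moduli stack of bundles of rank two over genus two curves}, arXiv:2604.11958 (2026).

\bibitem{Tavakol}
M.~Tavakol, \emph{Tautological classes on the moduli space of hyperelliptic curves with rational tails}, arXiv:1406.7403 (2014).

\end{thebibliography}

\end{document}
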